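\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Old}{\mathcal{O}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-neutral Genealogies and Kingman's Coalescent:\\
Time Scale, Sharp Rate and the Whole Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study genealogies in populations of size $N$ with hereditary fitness. On a time scale that weights each family by its reproductive value, the genealogy of $n$ individuals is within $O(n^2\beta_N)$ of a discretely observed Kingman coalescent in total variation, where $\beta_N\ge1/N$ controls the ratio of triple to pair mergers. The tree of the entire population converges if $\beta_N\log N\to0$. Both statements are sharp, and we also give a necessary and sufficient condition for weak convergence. For sequential Monte Carlo we compute the time scale, find the asymptotic height and size of the tree of all particles, and prove convergence of sampled genealogies without strong mixing.
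\end{abstract}

\section{Introduction}

Kingman's $n$-coalescent $(K^{(n)}_x)_{x\ge0}$ starts from the partition of $[n]:=\{1,\dots,n\}$ into singletons and merges each pair of blocks at rate one \citep{kingman}. Genealogies of neutral Cannings models converge to it precisely when triple mergers are negligible relative to pair mergers \citep{mohle}. Motivated by sequential Monte Carlo (SMC), \citet[Theorem 1]{bjjk} stated a weak convergence theorem for non-neutral models under a conditional form of this criterion, on a time scale computed from offspring counts.

Their argument needs children to be assigned to parents uniformly given the offspring counts of \emph{all} generations. Rubenthaler observed that this fails when fitness is inherited; see \citet{kjjs}. The latter paper, which is the closest to ours, proves a corrected theorem by conditioning on the particle locations, and applies it to multinomial and stratified resampling under strong mixing. It treats a fixed sample size and gives no rate. Its time scale is the hazard of the sampled genealogy itself, restarted at each merger, and one of its hypotheses is that the next merger is asymptotically binary and uniform.

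We also condition on an environment, and allow the assignment of children to parents to be biased by a bounded factor. Our time scale does not depend on the sample, and has the same increments as that of \citet{bjjk} when there is no bias. The results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} strengthens weak convergence to a conditional total variation bound for the whole path and every $n\le N$. Under the moment condition of \citet{bjjk} the error is $O(n^2(b_N+1/N))$, which is optimal. The theorem also characterises when weak convergence holds.
\item Theorem~\ref{thm:whole} proves Gromov--Hausdorff--Prokhorov convergence of the tree of all $N$ individuals if $b_N\log N\to0$. This threshold is optimal too.
\item Theorem~\ref{thm:smc} identifies the time scale for strongly mixing SMC. The tree of all particles has mean height $\sim2N/\sigma^2$ and mean size $\sim2N\log N/\sigma^2$, with $\sigma^2$ explicit. For these models this confirms the orders suggested by \citet{bjjk} and sharpens the $O(N\log N)$ bounds of \citet{jacob}, who assume only bounded potentials. Example~\ref{ex:wrong} shows that the unweighted time scale gives the wrong limit.
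\item Theorem~\ref{thm:general} removes strong mixing, for fixed samples and multinomial resampling. It covers non-compact state spaces and slow mutation. We do not prove whole-population results in that generality.
\end{itemize}

Some of these phenomena are known in other settings. The sample size $\sqrt N$ appears for the neutral Wright--Fisher model in \citet{melfi}. For neutral Cannings models with offspring variance of order one, \citet{li} prove convergence of the full tree under a truncated second moment condition, implied by $b_N(\log N)^{1+\epsilon}\to0$, and show that it is nearly sharp. \citet{tough} obtains a forward-time Wright--Fisher limit for Fleming--Viot systems of killed diffusions in a bounded domain, with a rate given by the principal eigenfunction. Our formula for multinomial resampling is the analogue of that rate, and the proof of Theorem~\ref{thm:general} uses his idea of tilting colour frequencies by this function.

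\section{Genealogies and their time scale}\label{sec:setup}

Generations have size $N\ge4$ and are labelled backwards from the terminal generation $0$. Individual $j$ of generation $t-1$ has parent $a_t(j)$ in generation $t$, and $\nu_t^{(i)}:=|a_t^{-1}(i)|$. Independently sample $n$ distinct individuals uniformly from generation $0$. Let $G_t^{(n)}$ be the partition of $[n]$ according to their ancestors in generation $t$, and let $L_t$ be its number of blocks.

The \emph{environment} is a $\sigma$-algebra $\Env$ for which all offspring counts are measurable. We assume the following for some $\kappa\ge1$, everywhere except in Theorem~\ref{thm:general}.
\begin{itemize}
\item[(A$_\kappa$)] Given $\Env$, the maps $a_1,a_2,\dots$ are independent, and $\Prob[a_t=a\mid\Env]\propto\prod_jw_t(j,a(j))$ on the maps $a$ with offspring counts $\nu_t$. The weights are positive and $\Env$-measurable, and
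$w_t(j,i)w_t(j',i')\le\kappa\,w_t(j,i')w_t(j',i)$ for all $i,i',j,j'$.
\end{itemize}
The case $\kappa=1$ is the form of random assignment used in the proof of \citet{bjjk}. Section~\ref{sec:smc} shows that $\kappa>1$ accommodates hereditary fitness.

With $(x)_k$ the falling factorial, define
\[
c_t:=\sum_i\frac{(\nu_t^{(i)})_2}{(N)_2},\qquad
e_t:=\sum_i\frac{(\nu_t^{(i)})_3}{(N)_3},\qquad
d_t:=e_t+\frac{c_t}N,\qquad C_t:=\sum_{s=1}^tc_s.
\]
In Section~\ref{sec:main} we assume, as do \citet{bjjk}, that $C_t\to\infty$ almost surely. Large mergers are measured by
\[
S_N(x):=\sum_{t\ge1:\,C_{t-1}\le x}d_t,
\]
and our quantitative hypothesis is
\begin{equation}\tag{M}\label{M}
\E[S_N(x)]\le\beta_N(x+\beta_N)\quad\text{for all }x\ge0.
\end{equation}

Let $\pi_t$ be the conditional law, given $\Env$, of the generation-$t$ ancestor of a uniformly chosen terminal individual. If $\nu_t^{(i)}>0$, then $R_t^{(i)}:=N\pi_t(i)/\nu_t^{(i)}$ is the expected number of terminal descendants per child of $i$. Our time scale is
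\begin{equation}\label{eq:clock}
\gamma_t:=\frac1{(N)_2}\sum_i(\nu_t^{(i)})_2\,(R_t^{(i)})^2,\qquad
\Gamma_t:=\sum_{s=1}^t\gamma_s,\qquad
\tau(x):=\max\{t:\Gamma_t\le x\}.
\end{equation}

We write $\|\mu-\mu'\|:=\sup_B|\mu(B)-\mu'(B)|$. Both $u\lesssim v$ and $u=O(v)$ mean $|u|\le A\kappa^Av$ for an absolute constant $A$. In statements about SMC the implied constant may also depend on the constants in the hypotheses. Put $\rho:=e^{-1/\kappa}\ge1-1/\kappa$.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item[(a)] $c_t^2\le2d_t$.
\item[(b)] Given $\Env$, two specified individuals of generation $t-1$ share a parent with probability in $[\kappa^{-2}c_t,\kappa^2c_t]$, and three do so with probability in $[\kappa^{-3}e_t,\kappa^3e_t]$. Also $\kappa^{-2}c_t\le\gamma_t\le\kappa^2c_t$.
\item[(c)] Let $\mathcal F_t:=\sigma(\nu_1,\dots,\nu_t)$. The condition of \citet{bjjk},
\begin{equation}\label{eq:bjjk}
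\E[e_t\mid\mathcal F_{t-1}]\le b_N\E[c_t\mid\mathcal F_{t-1}]\quad\text{for all }t,
\end{equation}
implies \eqref{M} with $\beta_N=2(b_N+1/N)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Cauchy--Schwarz, $(\sum_i(\nu^{(i)})_2)^2\le N\sum_i\{(\nu^{(i)})_3+(\nu^{(i)})_2\}$, which gives (a). Part (b) follows from Lemma~\ref{lem:perm}(a), applied to one child at a time, and from \eqref{eq:R}. For (c), put $b:=b_N+1/N$. Since $\{C_{t-1}\le x\}\in\mathcal F_{t-1}$,
\[
\E[S_N(x)]\le b\,\E\Big[\sum_{t:C_{t-1}\le x}c_t\Big]\le bx+b\sqrt{2\E[S_N(x)]}\le bx+b^2+\tfrac12\E[S_N(x)],
\]
where (a) bounds the last summand. The first inequality also shows that $\E[S_N(x)]$ is finite.
\end{proof}

\section{The convergence theorems}\label{sec:main}

Take $K^{(n)}$ independent of $\Env$, and for $T\le\infty$ let
\[
D_{n,T}:=\Big\|\Law\big((G^{(n)}_t)_{t\le T}\mid\Env\big)-\Law\big((K^{(n)}_{\Gamma_t})_{t\le T}\mid\Env\big)\Big\|.
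\]

\begin{theorem}\label{thm:main}
Assume \textup{(A$_\kappa$)}.
\begin{enumerate}
\item[(a)] Almost surely, for all $2\le n\le N$ and $T\le\infty$,
\[
D_{n,T}\lesssim\sum_{t=1}^T\frac{d_t}{(1/n+C_{t-1})^3}.
\]
\item[(b)] Under \eqref{M}, $\E[D_{n,\infty}]\lesssim n^2\beta_N$.
\item[(c)] For fixed $\kappa$ and $N\to\infty$, the following are equivalent:
\textup{(i)} $S_N(x)\to0$ in probability for every $x$;
\textup{(ii)} for every $n$, $(G^{(n)}_{\tau(x)})_{x\ge0}$ converges weakly to $K^{(n)}$ in the Skorokhod $J_1$ topology;
\textup{(iii)} this convergence holds for $n=3$.
\end{enumerate}
\end{theorem}

\begin{rmk}
When $\beta_N=O(1/N)$, part (b) covers all samples of size $o(\sqrt N)$. The constants are polynomial in $\kappa$, so $\kappa$ may grow with $N$ in (a) and (b).
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(a)} We condition on $\Env$ throughout, and may take $T$ finite. The partition process is not Markov, because its history carries information about the ancestors. We quantify this information. Let $\Hist_t:=\sigma(G_0^{(n)},\dots,G_t^{(n)})$, let $I_t^1,\dots,I_t^{L_t}$ be the ancestors of the blocks, ordered by least element, and let $I_t^{-l}$ be this list without its $l$th entry. Define
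\begin{equation}\label{eq:delta}
\delta_t:=\sum_{l=1}^{L_t}\E\Big[\big\|\Law(I_t^l\mid\Hist_t,I_t^{-l})-\pi_t\big\|\Bigm|\Hist_t\Big],
\end{equation}
so that $\delta_0=n(n-1)/N$. Let $p_t:=\Law(G^{(n)}_t\mid\Hist_{t-1})$, and let $q_t$ be the law of Kingman's coalescent run for time $\gamma_t$ from $G^{(n)}_{t-1}$. Lemmata~\ref{lem:contract} and~\ref{lem:step} show that, on $\{L_{t-1}=m\}$,
\begin{align}
\E[\delta_t\mid\Hist_{t-1}]&\le\rho\,\delta_{t-1}+O\big(m^2(c_t+1/N)\big),\label{eq:contract}\\
\|p_t-q_t\|&\lesssim(m-1)^3d_t+(m-1)c_t\delta_{t-1}.\label{eq:step}
\end{align}

Put $A_t:=\prod_{s=1}^t\min\{1,q_s(G^{(n)}_s)/p_s(G^{(n)}_s)\}$. The measure $A_t\,d\Prob$ gives a path of length $t$ the mass $\prod_s\min(p_s,q_s)$, so it lies below both of the laws being compared. Hence
\[
D_{n,T}\le1-\E[A_T]=\sum_{t=1}^T\E\big[A_{t-1}\|p_t-q_t\|\big]\lesssim\sum_{t=1}^T(u_{t-1}d_t+c_ty_{t-1}),
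\]
where $u_t:=\E[A_t(L_t-1)^3]$ and $y_t:=\E[A_t(L_t-1)\delta_t]$.

The same domination gives $u_t\le z(\Gamma_t)$, where $z(x):=\E[(|K_x^{(n)}|-1)^3]$. The generator of the block count maps $(m-1)^3$ to at most $-(m-1)^4/2$. By Jensen's inequality $z'\le-z^{4/3}/2$, so $z(x)\le(1/n+x/6)^{-3}$. Thus $u_t\lesssim x_t^{-3}$, where $x_t:=1/n+C_t$.

Since $A_t(L_t-1)$ is non-increasing, \eqref{eq:contract} gives $y_t\le\rho y_{t-1}+O(u_{t-1}(c_t+1/N))$, and $y_0\le x_0^{-3}/N$. Proposition~\ref{prop:basic}(a) gives $c_t(c_s+1/N)\le d_s+2d_t$. Therefore
\begin{equation}\label{eq:cy}
c_ty_{t-1}\lesssim\rho^{t-1}x_0^{-3}d_t+\sum_{s=1}^{t-1}\rho^{t-s}x_{s-1}^{-3}(d_s+d_t).
\end{equation}
Let $\theta:=1/(6\kappa)$. If $c_r>\theta x_{r-1}$ for some $r\le T$, then $d_r/x_{r-1}^3\ge\theta^3/2$ and (a) is trivial. Otherwise $(x_r/x_{r-1})^3\le\rho^{-1/2}$ for all $r\le T$, so $\rho^{t-s}x_{s-1}^{-3}\le\rho^{(t-s)/2}x_{t-1}^{-3}$. Use this in the terms of \eqref{eq:cy} containing $d_t$. Summing the geometric series then proves (a).

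We record a variant. Start instead in generation $s$ from any $m$ specified individuals, and suppose $C_{T-1}\le x$. The only change is the initial bound $y_s\le m^2$, which contributes $O(m^2\max_{t\le T}c_t)$. The conditional distance of this genealogy from $(K^{(m)}_{\Gamma_t-\Gamma_s})_{s\le t\le T}$ is therefore
\begin{equation}\label{eq:restart}
O\big(m^3S_N(x)+m^2\sqrt{S_N(x)}\big).
\end{equation}

\textbf{(b)} For $T=\infty$ the sum in (a) equals $\int_0^\infty3(1/n+x)^{-4}S_N(x)\,dx$. Its mean is at most $n^2\beta_N/2+n^3\beta_N^2$, and we may assume $n^2\beta_N\le1$.

\textbf{(c)} Assume (i), fix $x$, and let $T:=\tau(x)+1$, so that $C_{T-1}\le\kappa^2x$. By (a) there is a coupling in which $G_t^{(n)}=K^{(n)}_{\Gamma_t}$ for all $t\le T$ with probability tending to one. The mesh $\max_{t\le T}\gamma_t$ is at most $\kappa^2\sqrt{2S_N(\kappa^2x)}$, which vanishes in probability. So with probability tending to one the two continuous-time processes make the same jumps in $[0,x]$, at times differing by at most the mesh. This proves (ii), which contains (iii).

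Assume (iii). The paths that visit a partition with two blocks form an open set of full measure for $K^{(3)}$. Hence the event $B$ that $L_t$ jumps from $3$ to $1$ has vanishing probability. Let $t^*$ be the first $t$ with $C_t>x$ or $c_t>1/(6\kappa^2)$. For $t\le t^*$,
\[
\Prob[L_{t-1}=3\mid\Env]\ge\prod_{s<t}(1-3\kappa^2c_s)\ge e^{-6\kappa^2x},
\]
so $\Prob[B\mid\Env]\ge\kappa^{-3}e^{-6\kappa^2x}\sum_{t\le t^*}e_t$. As $C_{t^*}\le x+1$, it follows that $\sum_{t\le t^*}d_t\to0$ in probability. In particular $c_{t^*}\to0$, so this sum equals $S_N(x)$ with probability tending to one.
\end{proof}

We now take $n=N$. Let $\Tree_N$ be generation $0$ with the uniform measure, where two individuals are at distance $\Gamma_t$ if their most recent common ancestor lives in generation $t$. Let $\Tree^{(n)}$ be $[n]$ with the uniform measure and the coalescence times of Kingman's coalescent $K$ on $\mathbb N$ as distances. Almost surely $\Tree^{(n)}$ converges in the Gromov--Hausdorff--Prokhorov (GHP) metric to a compact space $\Tree$ whose measure has full support \citep{evans}.

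\begin{theorem}\label{thm:whole}
Assume \textup{(A$_\kappa$)} with $\kappa$ fixed, and \eqref{M} with $\beta_N\log N\to0$. Then $\Tree_N\to\Tree$ weakly in the GHP topology. In particular, if $T_N$ is the generation of the most recent common ancestor of the population, then $\Gamma_{T_N}$ converges weakly to the absorption time of $K$.
\end{theorem}

\begin{proof}
Here $L_t$ counts the ancestors of the whole population. We first show that it comes down from infinity. Fix $x>0$ and an integer $r\ge2$. Let $t_0$ be the first $t$ with $C_t>x$, put $k:=\lceil(\beta_N^{-1}\log N)^{1/2}\rceil$, and consider
\[
\Sigma:=\sum_{t=1}^{t_0}\one_{\{L_{t-1}>r\}}\frac{L_{t-1}-L_t}{L_{t-1}\min(L_{t-1},k)}
\le\sum_{j=1}^N\Big(\frac1{\max(j,r)^2}+\frac1{jk}\Big)\le\frac2r+\frac{1+\log N}k.
\]
Lemma~\ref{lem:loss}, with groups of size $\min(L_{t-1},k)$, gives
\[
\E[\Sigma]\ge\frac{x}{8\kappa^2}\Prob[L_{t_0}>r]-\kappa^3k\beta_N(x+\beta_N).
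\]
Both $k\beta_N$ and $k^{-1}\log N$ vanish, so $\limsup_N\Prob[L_{t_0}>r]\le16\kappa^2/(rx)$. Thus $L_{t_0}$ is tight.

Next fix $\epsilon>0$, put $t_1:=\tau(\epsilon)$, and take $x<\epsilon/(2\kappa^2)$. With probability tending to one, $\Gamma_{t_1}-\Gamma_{t_0}\ge\epsilon-2\kappa^2x$. Apply \eqref{eq:restart} to the $L_{t_0}$ ancestors in generation $t_0$, and use $|K^{(m)}_y|\le|K_y|$. Letting $x\downarrow0$ afterwards,
\[
\limsup_N\Prob[L_{t_1}\ge j]\le\Prob[|K_\epsilon|\ge j]\quad\text{for every }j.
\]
On the other hand $|G^{(n)}_{t_1}|\le L_{t_1}$, and by Theorem~\ref{thm:main} the law of $|G^{(n)}_{t_1}|$ tends to that of $|K_\epsilon|$ as $N\to\infty$ and then $n\to\infty$. Comparing the tails of these integer variables gives
\[
\lim_n\limsup_N\Prob\big[|G^{(n)}_{t_1}|\ne L_{t_1}\big]=0.
\]
The $L_{t_1}$ families have diameter at most $\epsilon$, and we have just shown that a large sample meets all of them with high probability. On $\{L_{t_1}\le r\}$, the family frequencies in the sample and in the population differ in total variation by at most $\sqrt{r/n}$ in mean. So the sampled subspace $\Tree_N^{(n)}$ satisfies $\lim_n\limsup_N\Prob[d_{\rm GHP}(\Tree_N,\Tree_N^{(n)})>3\epsilon]=0$. Finally, $\Tree_N^{(n)}\to\Tree^{(n)}$ weakly by Theorem~\ref{thm:main}, and $\Tree^{(n)}\to\Tree$. The last assertion follows from continuity of the diameter.
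\end{proof}

Neither the rate nor the logarithm can be improved, even under neutrality.

\begin{prop}\label{prop:sharp}
Let $\kappa=1$ and $3\le k=o(N)$. In every generation let one parent have $k$ children and $N-k$ parents have one, so that \eqref{M} holds with $\beta_N=2(k+1)/N$. For large $N$ and all $3\le n\le N$ we have $D_{n,\infty}\gtrsim\min(1,n^2\beta_N)$. Moreover, $\Tree_N\to\Tree$ only if $\beta_N\log N\to0$.
\end{prop}

\begin{proof}
By restriction, $D_{n,\infty}$ is non-decreasing in $n$, so we may assume $n^2\beta_N\le1$. Let $B$ be the event that the block count falls by more than one in some generation. For $(K^{(n)}_{\Gamma_t})$ this requires a holding time of at most $c_1\le\beta_N^2$, which has probability at most $n^3\beta_N^2=o(n^2\beta_N)$. In the population, the number $V$ of $m$ given lineages that belong to the large family is hypergeometric, and $\Prob[V=3]/\Prob[V=2]\ge(m-2)(k-2)/(3N)$. The first claim follows from
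\[
\Prob[B^c]\le\prod_{m=3}^n\Big(1+\frac{(m-2)(k-2)}{3N}\Big)^{-1}\le\Big(1+\frac{(n-1)(n-2)(k-2)}{6N}\Big)^{-1}.
\]
Now let $t:=\lfloor N\log N/(2k)\rfloor$. A lineage avoids the large family for $t$ generations with probability $(1-k/N)^t=N^{-1/2+o(1)}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, some lineage does so with probability tending to one. Then $\Tree_N$ has a ball of mass $1/N$ and radius $\Gamma_t\ge(1/8-o(1))\beta_N\log N$. Unless $\beta_N\log N\to0$, this excludes GHP convergence to a compact space with full support.
\end{proof}

\section{Sequential Monte Carlo}\label{sec:smc}

Individuals now carry types $X_t^{(i)}$ in a Polish space. Let $g_t$ be positive potentials, let $M_t$ be Markov kernels, and let $\eta_t^N$ be the empirical law of the types in generation $t$. Forwards in time, a resampling scheme draws $\nu_t$ from the weights $W_i:=g_t(X_t^{(i)})/\eta_t^N(g_t)$. The map $a_t$ is drawn uniformly given $\nu_t$, and the types $X_{t-1}^{(j)}\sim M_t(X_t^{(a_t(j))},\cdot)$ are drawn independently. The associated deterministic flow satisfies $\eta_{t-1}=\eta_tQ_{t,t-1}$, where
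\[
\bar g_t:=\frac{g_t}{\eta_t(g_t)},\qquad Q_{t,t-1}(x,dy):=\bar g_t(x)M_t(x,dy),\qquad Q_{s,t}:=Q_{s,s-1}\cdots Q_{t+1,t}.
\]
The reproductive value of an individual is $h_t:=Q_{t,0}1$, with $h_0=1$, and the mean value of its children is $r_t:=M_th_{t-1}$. Thus $h_t=\bar g_tr_t$ and $\eta_t(h_t)=1$.

\subsection{Strongly mixing models}

As in \citet{kjjs}, let the system be defined for all $t\ge0$. We make two assumptions.
\begin{itemize}
\item[(S)] $M_t(x,dy)=m_t(x,y)\lambda_t(dy)$ for probability measures $\lambda_t$, and $\varepsilon\le m_t,g_t\le1/\varepsilon$ for some $\varepsilon>0$.
\item[(R)] Uniformly in weights $W\in[\varepsilon^2,\varepsilon^{-2}]^N$ of sum $N$ and in $f\in[-1,1]^N$, the counts have bounded third moments, and $\E|N^{-1}\sum_i(\nu^{(i)}-W_i)f_i|\to0$ when the pairs $(W_i,f_i)$ are first put in uniformly random order.
\end{itemize}
By Lemma~\ref{lem:schemes}, (R) holds for multinomial, residual, stratified and systematic resampling. Let $\Env$ be generated by all types and counts. Bayes' formula gives (A$_\kappa$) with $w_t(j,i)=m_t(X_t^{(i)},X_{t-1}^{(j)})$ and $\kappa=\varepsilon^{-4}$, whatever the potentials and the resampling scheme.

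Under (S), flows from any two initial laws are within $(1-\varepsilon^2)^\ell$ in total variation after $\ell$ steps \citep{dmg}, so $(\eta_t)$ is uniquely determined. Also $\varepsilon^2\le r_t\le\varepsilon^{-2}$, because $\sup r_t\le\varepsilon^{-2}\inf r_t$ and $\eta_t(\bar g_tr_t)=1$. Write $U\approx V$ if $\E|U-V|\to0$ as $N\to\infty$, uniformly in $t$ and any other index.

\begin{theorem}\label{thm:smc}
Assume \textup{(S)} and \textup{(R)}.
\begin{enumerate}
\item[(a)] $N\gamma_t\approx N^{-1}\sum_i(\nu_t^{(i)})_2\,r_t(X_t^{(i)})^2$.
\item[(b)] Let $v(w):=w^2$ for multinomial resampling and $v(w):=\lfloor w\rfloor(2w-\lfloor w\rfloor-1)$ for systematic resampling. For these schemes,
\[
N\gamma_t\approx\sigma_t^2:=\eta_t\big(v(\bar g_t)r_t^2\big),\qquad Nc_t\approx\eta_t\big(v(\bar g_t)\big).
\]
In the multinomial case $\sigma_t^2=\eta_t(h_t^2)\ge1$.
\item[(c)] For either scheme, suppose $\inf_t\sigma_t^2>0$. Then $C_t\to\infty$ and \eqref{M} holds with $\beta_N=O(1/N)$. The weak limits in Theorems~\ref{thm:main} and~\ref{thm:whole} also hold with $\Gamma_t$ replaced by $\bar\Gamma_t:=N^{-1}\sum_{s=1}^t\sigma_s^2$.
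\item[(d)] If in addition $t^{-1}\sum_{s=1}^t\sigma_s^2\to\sigma^2$, then the tree of all $N$ particles satisfies
\[
\E[T_N]\sim\frac{2N}{\sigma^2},\qquad\E\Big[\sum_{t<T_N}L_t\Big]\sim\frac{2N\log N}{\sigma^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a)} Lemma~\ref{lem:value} gives $N^{-1}\sum_i\nu_t^{(i)}|R_t^{(i)}-r_t(X_t^{(i)})|\approx0$. Both $R_t$ and $r_t$ are bounded, so Cauchy--Schwarz and the third moment bound yield (a).

\textbf{(b)} By Lemma~\ref{lem:schemes} we may replace $(\nu_t^{(i)})_2$ by $v(W_i)$, both in (a) and in $Nc_t$. Since $v$ is locally Lipschitz, Lemma~\ref{lem:lln} completes the argument.

\textbf{(c)} Call generation $t$ \emph{good} if $c_t\ge a/N$ and $e_t\le1/(aN^2)$. There are $a>0$ and $\ell$ such that, for large $N$, each generation $t$ is good with probability at least $1/2$ given the types and counts in generations $t+\ell$ and older. For $c_t$, this follows by repeating (b) with the conditional statement of Lemma~\ref{lem:lln}, since $\eta_t(v(\bar g_t))\ge\varepsilon^4\sigma_t^2$. For $e_t$ it is Markov's inequality.

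Hence the number $J_t$ of good generations in $[t]$ stochastically dominates $\mathrm{Bin}(\lfloor t/\ell\rfloor,1/2)$, and $C_t\to\infty$. Condition on generations $t$ and older, and examine generations $t-\ell,t-2\ell,\dots$ in turn. As $\E[d_t]=O(N^{-2})$, we obtain \eqref{M} from
\[
\E[S_N(x)]\le\sum_t\E[d_t]\,\Prob\big[\mathrm{Bin}(\lfloor(t-1)/\ell\rfloor,1/2)\le Nx/a\big]\lesssim\frac{Nx+1}{N^2}.
\]
By (b), $\max_{t\le AN}|\Gamma_t-\bar\Gamma_t|\to0$ in mean for each $A$. Since $\bar\Gamma_t\gtrsim t/N$, the two time scales are interchangeable.

\textbf{(d)} Apply Lemma~\ref{lem:loss} with groups of size $\min(m,\lfloor a'N\rfloor)$, for a small constant $a'$. It shows that in a good generation $m\ge2$ lineages lose at least $2\alpha m^2$ on average, where $\alpha$ is a positive constant divided by $N$. Let $z_t:=\E[(L_t-1)^2\mid\Env]^{1/2}$, which is non-increasing. For good $t$, the inequality $(L_t-1)^2\le(L_{t-1}-1)(L_t-1)$ and Jensen's inequality give $z_t^2\le z_{t-1}^2\{1-2\alpha(z_{t-1}+1)\}$. Hence $1+1/z_t\ge(1+\alpha)(1+1/z_{t-1})$, and
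\begin{equation}\label{eq:z}
z_t\le\{(1+\alpha)^{J_t}-1\}^{-1}.
\end{equation}
The event $\{J_t<t/(4\ell)\}$ has exponentially small probability in $t$. So, for some $a''>0$,
\begin{equation}\label{eq:mean}
\Prob[T_N>t]\le\bar u_t:=\E[L_t-1]\lesssim Ne^{-a''t}+(e^{a''t/N}-1)^{-1}.
\end{equation}
Thus $T_N/N$ is uniformly integrable. The absorption time of $K$ has mean $2$, so (c) gives the first claim.

For the second, let $t_0:=\lceil\log^3N\rceil$. Let $\Omega_N\in\Env$ be the event that all counts in generations $t\le N$ are at most $\log N$, and that $J_t\ge t/(4\ell)$ for all $t\ge t_0/4$. Binomial tail bounds give $\Prob[\Omega_N^c]=O(N^{-3})$. Work conditionally on an environment in $\Omega_N$. For $t_0/4\le t\le N$ we have $c_t\lesssim(\log N)/N$, $d_t\lesssim(\log N)^2/N^2$ and, by \eqref{eq:z}, $\E[L_t^2\mid\Env]\lesssim N^2/t^2$. Iterating \eqref{eq:contract} from generation $\lceil t/2\rceil$ gives $\E[\delta_t\mid\Env]\lesssim N(\log N)/t^2$ for $t_0\le t\le N$. With $H(m):=\sum_{j\le m}1/j$, Lemma~\ref{lem:harmonic} now yields
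\[
\E[H(L_{t-1})-H(L_t)\mid\Env]=\tfrac12\gamma_t\E[L_{t-1}-1\mid\Env]+O(t^{-2}\log^3N),\qquad t_0<t\le N.
\]
The errors sum to $O(1)$, and $\E[H(L_N)\mid\Env]=O(1)$. The sum of the squared family frequencies is at least $1/L_{t_0}$, so $\E[1/L_{t_0}\mid\Env]\le1/N+\kappa^2C_{t_0}$. Jensen's inequality then gives $\E[H(L_{t_0})\mid\Env]=\log N+O(\log\log N)$. Therefore, on $\Omega_N$,
\[
\sum_{t_0<t\le N}\gamma_t\,\E[L_{t-1}-1\mid\Env]=2\log N+O(\log\log N).
\]
By (b) and \eqref{eq:z}, replacing $\gamma_t$ by $\sigma_t^2/N$ costs $o(\log N)$ in mean. The event $\Omega_N^c$ is negligible, and by \eqref{eq:mean} so are the omitted values of $t$. Thus $\sum_{t\ge1}\sigma_t^2\bar u_{t-1}\sim2N\log N$. Since $\bar u_t$ decreases from $N-1$, summation by parts replaces $\sigma_t^2$ by $\sigma^2$. Adding $\E[T_N]=O(N)$ finishes the proof.
\end{proof}

\begin{example}\label{ex:wrong}
Take two types with $g=(1,2)$, let a child keep its parent's type with probability $7/9$, and resample systematically. Then $\eta_t=(1/3,2/3)$ and $\bar g_t=(3/5,6/5)$. By the Perron--Frobenius theorem, $h_t\to(1/3,4/3)$ and $r_t\to(5/9,10/9)$. Hence
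\[
Nc_t\approx\frac4{15},\qquad\sigma_t^2\to\frac4{15}\cdot\frac{100}{81}.
\]
Each $a_t$ is uniform given $\nu_t$, and $C_t\to\infty$. No parent has more than two children, so \eqref{eq:bjjk} holds with $b_N=0$. All stated hypotheses of \citet[Theorem 1]{bjjk} are therefore met. Yet on their time scale, the inverse of $C_t$, pairs merge in the limit at rate $100/81$. The weights in \eqref{eq:clock} cannot be omitted.
\end{example}

\subsection{Beyond strong mixing}

Now start the system in generation $T=O(N)$ with independent types of law $\eta_T$. All ingredients may depend on $N$. We replace (S) by the following.
\begin{itemize}
\item[(B1)] $Q_{s,t}1$ is bounded uniformly in $N$ and $0\le t\le s\le T$.
\item[(B2)] For some $\ell=o(N)$, we have $\eta_{t+\ell}(|Q_{t+\ell,t}f|)\to0$ uniformly in $t\le T-\ell$ and in $f$ with $|f|\le1$ and $\eta_t(f)=0$.
\end{itemize}
Condition (B1) is familiar from work on conditional SMC \citep{alv}.

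\begin{theorem}\label{thm:general}
Assume \textup{(B1)}, \textup{(B2)} and multinomial resampling. Put $\sigma_t^2:=\eta_t(h_t^2)$, $\bar\Gamma_t:=N^{-1}\sum_{s=1}^t\sigma_s^2$ and $\bar\tau(y):=\max\{t:\bar\Gamma_t\le y\}$. For every $n$ and $x<\liminf_N\bar\Gamma_T$, the process $(G^{(n)}_{\bar\tau(y)})_{y\le x}$ converges weakly to $(K_y^{(n)})_{y\le x}$ in the $J_1$ topology.
\end{theorem}

\begin{rmk}
The quantity in (B2) is $\E|\E[f(X_t)\mid X_{t+\ell}]|$ under the Feynman--Kac path law ending in generation $t$. Here are two examples that violate (S).

First, let $M_t(x,\cdot)=\mathcal N(\alpha x,1)$ with $|\alpha|<1$, let $\eta_T=\mathcal N(0,1)$, and let $g_t(x)=e^{-(x-y_t)^2/2}$ with $(y_t)$ bounded. The path laws are Gaussian with uniformly diagonally dominant tridiagonal precision matrices. Their means are thus bounded and their correlations decay geometrically, which gives (B2). For $s>t$, $Q_{s,t}1$ is the density with respect to $\eta_s$ of a Gaussian law with at most half the variance, which gives (B1).

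Second, let $M_t(x,\cdot)=(1-u)\delta_x+u\lambda$ and $1\le g_t\le1+u/2$. By induction on $s$, $f=Q_{s,t}1$ satisfies $2/3\le f/\lambda(f)\le3$. So (B1) holds, and the transitions of the path law have Doeblin constant at least $u/3$. Hence (B2) holds whenever $Nu\to\infty$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Convergence of finite-dimensional distributions suffices. Indeed, on a fine fixed grid $K^{(n)}$ jumps at most once per cell with high probability. A coarsening path that agrees with it on the grid then makes the same jumps in the same cells.

Fix $0=x_0<x_1<\dots<x_k\le x$ and put $t_j:=\bar\tau(x_j)$. Give each individual in generations $t_1,\dots,t_k$ an independent uniform mark in $[q]$. The \emph{colour} of an individual is the list of marks along its lineage. The colours of the sample identify $(G^{(n)}_{t_j})_{j\le k}$ except with probability at most $kn^2/q$, and the same holds when the blocks of $K^{(n)}_{x_j}$ are marked. It therefore suffices to match the limiting laws of the colours for fixed $q$.

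\emph{Moments and averaging.} Let $Z_t:=\prod_{s>t}\eta_s^N(\bar g_s)$, and let $\mu_t$ be $Z_t$ times the empirical law of types and colours. Given the past, the individuals of generation $t$ are i.i.d., and between markings $\E[\mu_t(\one_af)\mid\text{past}]=\mu_{t+1}(\one_aQ_{t+1,t}f)$ for each colour $a$. This is the usual martingale structure \citep{delmoral}. By (B1), $Z_t-1$ is a sum of martingale differences indexed by $s>t$, with $L^4$ norms $O(N^{-1/2}\|Z_s\|_4)$. Burkholder's inequality gives $\|Z_t\|_4^2\lesssim1+N^{-1}\sum_{s>t}\|Z_s\|_4^2$, so $\|Z_t\|_4=O(1)$ by Gronwall's lemma.

Consider the segment from $t_j$ down to $t_{j-1}$, or the one-colour segment from $T$ down to $t_k$. Suppose $t$ and $t+\ell$ lie in it, $f$ is bounded, and $\eta_t(f)=0$. Then
\[
\E|\mu_t(\one_af)|\le\eta_{t+\ell}(|Q_{t+\ell,t}f|)+O(\sqrt{\ell/N})\to0,
\]
and the $L^4$ bound upgrades this to $L^2$. Take $f=h_t^2-\sigma_t^2h_t$ and $f=1-h_t$. For the martingales $U_t^a:=\mu_t(\one_ah_t)$, with $|u|:=\sum_au^a$, we get
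\begin{align*}
N\operatorname{Cov}(U_t^a,U_t^b\mid\text{past})
&=\one_{\{a=b\}}Z_t\,\E[\mu_t(\one_ah_t^2)\mid\text{past}]-U_{t+1}^aU_{t+1}^b\\
&=\one_{\{a=b\}}\sigma_t^2|U_{t+1}|U_{t+1}^a-U_{t+1}^aU_{t+1}^b+o(1),
\end{align*}
uniformly in $L^1$. In the first $\ell=o(N)$ steps of the segment the error is $O(1)$ instead. The increments of $U$ have third absolute moments $O(N^{-3/2})$.

\emph{The limit.} Let $(P_y)$ be the Wright--Fisher semigroup, with generator $\mathcal A=\frac12\sum_{a,b}p^a(\one_{\{a=b\}}-p^b)\partial_{ab}$. It preserves polynomials of degree at most $n$; let $\phi$ be one. Let $\chi$ be smooth, compactly supported, $[0,1]$-valued and equal to $1$ near $0$. For $A\ge1$ put
\[
\Psi(y,u):=\chi(A^{-1}\log|u|)\,(P_y\phi)(u/|u|),
\]
which is smooth with bounded derivatives for bounded $y$. Let $y_t$ vanish at the end of the segment, with $y_{t+1}-y_t=\sigma_t^2/N$. By Taylor's formula, up to errors summing to $o(1)$, the increment $\E\Psi(y_t,U_t)-\E\Psi(y_{t+1},U_{t+1})$ is the mean at $(y_{t+1},U_{t+1})$ of
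\[
\frac1N\Big\{\sigma_t^2\Big(\frac{|u|}2\sum_au^a\partial_{aa}\Psi-\partial_y\Psi\Big)-\frac12\sum_{a,b}u^au^b\partial_{ab}\Psi\Big\}.
\]
On functions of $u/|u|$, the operator $\frac{|u|}2\sum_au^a\partial_{aa}$ acts as $\mathcal A$, and the last sum vanishes by homogeneity. Only terms containing derivatives of $\chi$ remain, and they are $O(1/(AN))$. So $\E\Psi$ changes by $O(1/A)+o(1)$ along a segment.

Taking $\phi=1$ and using $|U_T|\to1$ shows that $\log|U_t|$ is tight. Letting $A\to\infty$, the frequencies $p_t:=U_t/|U_t|$ satisfy
\[
\E[\phi(p_{t_{j-1}})]-\E[(P_{x_j-x_{j-1}}\phi)(p_{t_j})]\to0.
\]
At a marking, each $U^a$ splits into $q$ parts that are equal up to $O(N^{-1/2})$ in $L^2$, since $h_t$ is bounded. As $h_0=1$, the sample has colours $a_1,\dots,a_n$ with probability $\E[\phi(p_0)]+o(1)$, where $\phi(p)=\prod_lp^{a_l}$. By the classical moment duality, $P_y\phi(p)$ is the probability of these colours when the blocks of $K_y^{(n)}$ are coloured independently from $p$. Iterating over $j=1,\dots,k$ gives the law of the marked coalescent.
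\end{proof}

\section{Technical results}

Theorem~\ref{thm:main} rests on Lemmata~\ref{lem:perm}--\ref{lem:step}, and Theorem~\ref{thm:whole} also uses Lemma~\ref{lem:loss}. The remaining lemmata serve Theorem~\ref{thm:smc}. In the first two subsections all probabilities are conditional on $\Env$.

\subsection{Weighted assignments}

Give parent $i$ a set of $\nu_t^{(i)}$ \emph{slots}, and place its children in them in uniformly random order. This defines a bijection $\omega=\omega_t$ from children to slots with law proportional to $\prod_jw(j,\omega(j))$, where each slot has the weights of its parent. Conditioning on the slots of some children leaves a law of the same form on a square submatrix of $w$. Put $P_t(j,s):=\Prob[\omega(j)=s]$. By symmetry, for every slot $s$ of $i$,
\begin{equation}\label{eq:R}
R_t^{(i)}=N\sum_j\pi_{t-1}(j)P_t(j,s).
\end{equation}

\begin{lemma}\label{lem:perm}
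\begin{enumerate}
\item[(a)] For a $k\times k$ submatrix, each child occupies each slot with probability in $[1/(\kappa k),\kappa/k]$. In particular $P_t$ contracts total variation by the factor $\rho$.
\item[(b)] Given the slots of $m\le N/2$ children, another child $j$ occupies a free slot $s$ with probability $P_t(j,s)+O(m/N^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the occupants of $s$ and $s'$ maps $\{\omega(j)=s\}$ bijectively to $\{\omega(j)=s'\}$ and changes weights by a factor of at most $\kappa$. This proves (a).

Consider two $k\times k$ submatrices that differ in just one row or just one column, and a pair $(j,s)$ common to both. Let $\Delta_k$ be the largest possible difference between the two probabilities that $j$ is matched to $s$, with $\Delta_1:=0$. By symmetry suppose that they differ in a row. By (a), the partners of the two unshared rows can be coupled to agree with probability at least $1/\kappa$. If they agree, the remaining systems coincide. If they differ and neither is $s$, the remaining systems differ in one column. One of them is $s$ with probability at most $2\kappa/k$, and then the conditional probabilities differ by at most $\kappa/(k-1)$. Hence
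\[
\Delta_k\le\rho\Delta_{k-1}+\frac{4\kappa^2}{k^2},\qquad\text{so}\qquad
\Delta_k\le\frac{4\kappa^2}{k^2}\sum_{i\ge0}\rho^i(i+1)^2\lesssim\frac1{k^2}.
\]
In a system of size $k$, conditioning on $\omega(l)=u$ or on $\omega(l)=u'$ gives systems that differ in one column. Average over $u'$, treating $u'=s$ by (a). This shows that conditioning on $\omega(l)=u\ne s$ changes the probability of $\omega(j)=s$ by at most $\Delta_{k-1}+\kappa^2/(k)_2$. Applying this $m$ times proves (b).
\end{proof}

\subsection{One generation of the genealogy}

Condition also on $\Hist_{t-1}$, with $L_{t-1}=m$. Write $I^l:=I^l_{t-1}$, and let $\epsilon_l$ be the $l$th summand of $\delta_{t-1}$ in \eqref{eq:delta}. For $\alpha\subset[m]$, let $\G_\alpha:=\sigma(I^q,\omega(I^q):q\notin\alpha)$. Since $\omega$ is independent of $(I^l)_{l\le m}$, the law of $(I^l)_{l\in\alpha}$ given $\G_\alpha$ is its law given $(I^q)_{q\notin\alpha}$.

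\begin{lemma}\label{lem:contract}
Inequality \eqref{eq:contract} holds.
\end{lemma}

\begin{proof}
Since $\delta_t\le m$, we may assume $m\le N/2$. The two parts of Lemma~\ref{lem:perm} give
\[
\E\big\|\Law(a_t(I^l)\mid\G_{\{l\}})-\pi_t\big\|\le\rho\epsilon_l+O(m/N).
\]
Let $B_l$ be the event that lineage $l$ takes part in a merger, so $\Prob[B_l]\le\kappa^2mc_t$. On $B_l^c$, the new partition and the ancestors of all other blocks are determined by $\G_{\{l\}}$. Conditioning further on $B_l^c$ changes the law above by at most $\Prob[B_l\mid\G_{\{l\}}]$. By convexity, lineage $l$ contributes on $B_l^c$ at most $\rho\epsilon_l+O(m/N)+\Prob[B_l]$ to the mean of $\delta_t$. Newly merged blocks contribute at most one each, hence at most $\sum_l\Prob[B_l]$ in mean. Summing over $l$ proves the claim.
\end{proof}

For a pair $\alpha\subset[m]$, let $Y_\alpha$ indicate that its two lineages have the same parent.

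\begin{lemma}\label{lem:step}
Inequality \eqref{eq:step} holds, and
\begin{equation}\label{eq:pairs}
\sum_\alpha\E\big|\E[Y_\alpha\mid\G_\alpha]-\gamma_t\big|\lesssim m^3c_t/N+(m-1)c_t\delta_{t-1}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m\ge2$. If $m>N/2$, then \eqref{eq:pairs} is immediate because every summand is $O(c_t)$. Suppose $m\le N/2$. Write $s\sim s'$ for distinct slots of the same parent; there are $(N)_2c_t$ such ordered pairs. Put
\[
\psi(j,j'):=\sum_{s\sim s'}P_t(j,s)P_t(j',s')\le\kappa^2c_t.
\]
By \eqref{eq:R}, $\pi_{t-1}^{\otimes2}(\psi)=(1-1/N)\gamma_t$. Let $\alpha=\{l,r\}$. Two applications of Lemma~\ref{lem:perm}(b) give
\[
\E[Y_\alpha\mid\G_\alpha,I^l,I^r]=\psi(I^l,I^r)+O\Big(\frac{mc_t}N+\frac1{N^2}\sum_{q\notin\alpha}\big(\nu_t^{(a_t(I^q))}-1\big)\Big),
\]
where the sum accounts for pairs $s\sim s'$ containing an occupied slot. By Lemma~\ref{lem:perm}(a), each of its terms has mean at most $\kappa Nc_t$. By the chain rule and convexity, $\E\|\Law(I^l,I^r\mid\G_\alpha)-\pi_{t-1}^{\otimes2}\|\le\epsilon_l+\epsilon_r$. So the $\alpha$ summand in \eqref{eq:pairs} is $O(c_t(m/N+\epsilon_l+\epsilon_r))$, and \eqref{eq:pairs} follows.

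We now use the Chen--Stein bound of \citet[Theorem 2]{agg}. Given indicators $Y_\alpha$ with means $\mu_\alpha$ and index sets $\mathcal N_\alpha\ni\alpha$, it states that $(Y_\alpha)$ is within $4(b_1+b_2+b_3)$ in total variation of independent Poisson variables with the same means, where
\[
b_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\mu_\alpha\mu_{\alpha'},\qquad
b_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\E[Y_\alpha Y_{\alpha'}],
\]
and $b_3=\sum_\alpha\E|\E[Y_\alpha\mid Y_{\alpha'},\alpha'\notin\mathcal N_\alpha]-\mu_\alpha|$. Let $\mathcal N_\alpha$ consist of the pairs meeting $\alpha$. By Proposition~\ref{prop:basic}, $b_1+b_2\lesssim m^3(c_t^2+e_t)\lesssim m^3d_t$. Both $b_3/2$ and $\sum_\alpha|\mu_\alpha-\gamma_t|$ are bounded by the left side of \eqref{eq:pairs}. Hence $(Y_\alpha)$ is within the right side of \eqref{eq:step} of independent Poisson$(\gamma_t)$ variables.

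Construct Kingman's coalescent on $[m]$ from unit-rate Poisson clocks on the pairs, merging two blocks when the clock of their least elements rings. Except with probability at most $m^3\gamma_t^2\lesssim m^3d_t$, the pairs that ring by time $\gamma_t$ are disjoint, and then exactly these pairs merge. This proves \eqref{eq:step}.
\end{proof}

Let $\Lambda:=m-L_t$. A family containing $j\ge1$ of the lineages contributes $j-1$ to $\Lambda$, and
\begin{equation}\label{eq:bonf}
\binom j2-\binom j3\le j-1\le\binom j2.
\end{equation}

\begin{lemma}\label{lem:loss}
For any group size $2\le k\le m$, we have $\E[\Lambda]\ge mk\{c_t/(8\kappa^2)-\kappa^3ke_t/6\}$.
\end{lemma}

\begin{proof}
Form $\lfloor m/k\rfloor$ disjoint groups of $k$ lineages. The total loss is at least the sum of the losses within groups. By \eqref{eq:bonf} and Proposition~\ref{prop:basic}(b), each of these has mean at least $\binom k2\kappa^{-2}c_t-\binom k3\kappa^3e_t$. Now use $m/(2k)\le\lfloor m/k\rfloor\le m/k$.
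\end{proof}

\begin{lemma}\label{lem:harmonic}
Let $H(m)=\sum_{j\le m}1/j$ and $\nu^*:=\max_i\nu_t^{(i)}$. Then
\[
\E[H(m)-H(L_t)]=\tfrac12(m-1)\gamma_t+O(\nu^*m^2d_t+c_t\delta_{t-1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pairs} and \eqref{eq:bonf}, $\E[\Lambda]=\binom m2\gamma_t+O(m^3d_t+mc_t\delta_{t-1})$. Since $L_t\ge m/\nu^*$,
\[
0\le H(m)-H(L_t)-\frac\Lambda m=\sum_{j<\Lambda}\frac j{m(m-j)}\le\frac{\nu^*(\Lambda)_2}{m^2}.
\]
Finally, Lemma~\ref{lem:perm}(a) gives $\E[(\Lambda)_2]\le\sum_{\alpha\ne\alpha'}\E[Y_\alpha Y_{\alpha'}]\lesssim m^4c_t^2+m^3e_t\lesssim m^4d_t$.
\end{proof}

\subsection{Resampling and reproductive values}

\begin{lemma}\label{lem:schemes}
Multinomial, residual, stratified and systematic resampling satisfy \textup{(R)}. For multinomial and systematic resampling, also $\E|N^{-1}\sum_i\{(\nu^{(i)})_2-v(W_i)\}f_i|\to0$ in the same uniform sense.
\end{lemma}

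\begin{proof}
Each count is at most a constant plus a binomial variable of bounded mean, so third moments are bounded. For the first three schemes, $\sum_i(\nu^{(i)}-W_i)f_i$ is a sum of at most $N$ independent, centred, bounded variables, which gives (R).

For systematic resampling, $\nu^{(l)}-W_l$ is the difference of the fractional parts of $\theta_{l-1}$ and $\theta_l$, where $\theta_l:=U+W_1+\dots+W_l$ and $U$ is uniform on $[0,1]$. Consider $\ell$ consecutive positions, relabelled $1,\dots,\ell$. The initial phase is uniform modulo one and independent of the order. The pairs $(W_l,f_l)$ are within $\ell^2/N$ in total variation of an i.i.d.\ sample. Let $\hat a_k$ be the Fourier coefficients of the fractional part, so $\sum_{k\ne0}|\hat a_k|^2=1/12$. By Parseval's identity,
\[
\E\Big|\sum_{l\le\ell}(\nu^{(l)}-W_l)f_l\Big|^2=\sum_{k\ne0}|\hat a_k|^2\,\E\Big|\sum_{l\le\ell}V_l\Big|^2,
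\]
where $V_l:=f_l(1-\zeta_l)\zeta_1\cdots\zeta_{l-1}$ and $\zeta_l:=e^{2\pi\mathrm ikW_l}$. For an i.i.d.\ sample put $\varphi:=\E[\zeta_1]$ and $b:=\E[f_1(1-\zeta_1)]$. Then $\E[\bar V_lV_{l'}]=-b^2\varphi^{l'-l-1}$ for $l<l'$, and $|b|^2\le2|1-\varphi|$. The sum over $l'$ thus has modulus at most $4$, and $\E|\sum_lV_l|^2\le12\ell$. Splitting $[N]$ into blocks, the mean in (R) is $O(\ell^{-1/2}+\ell^2/N)$. Take $\ell=\lfloor N^{1/3}\rfloor$.

For the last assertion, systematic counts lie in $\{\lfloor W\rfloor,\lfloor W\rfloor+1\}$, so $(\nu)_2-v(W)=2\lfloor W\rfloor(\nu-W)$ and (R) applies. In the multinomial case, $\sum_i(\nu^{(i)})_2f_i=\sum_{j\ne j'}\one_{\{a(j)=a(j')\}}f_{a(j)}$ with i.i.d.\ parents. This has mean $(1-1/N)\sum_iW_i^2f_i$ and variance $O(N)$.
\end{proof}

Assume (S) and (R) from now on. Let $\hat\eta_t^N:=N^{-1}\sum_i\nu_t^{(i)}\delta_{X_t^{(i)}}$, and let $\Old_t$ be generated by the types and counts of generations $t$ and older.

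\begin{lemma}\label{lem:lln}
Uniformly over $\Old_{t+1}$-measurable functions $f$ with a given bound, and also conditionally on $\Old_{t+1}$,
\begin{equation}\label{eq:lln}
\eta_t^N(f)\approx\hat\eta^N_{t+1}M_{t+1}(f),\qquad\hat\eta_t^N(f)\approx\eta_t^N(g_tf)/\eta_t^N(g_t).
\end{equation}
For deterministic bounded $f$ and fixed $\ell$, we have $\E[|\eta_t^N(f)-\eta_t(f)|\mid\Old_{t+\ell}]\lesssim(1-\varepsilon^2)^{\ell-1}+o(1)$ uniformly. In particular $\eta_t^N(f)\approx\eta_t(f)$ and $\hat\eta_t^N(f)\approx\eta_t(\bar g_tf)$.
\end{lemma}

\begin{proof}
Given $\Old_{t+1}$, generation $t$ is a uniformly shuffled family of independent draws, one from each slot. A variance bound gives the first relation, and (R) gives the second. Iterating them shows that $\eta_t^N(f)$ is within $o(1)$, in conditional mean, of the flow started from $\hat\eta_{t+\ell}^NM_{t+\ell}$ in generation $t+\ell-1$. That flow is within $(1-\varepsilon^2)^{\ell-1}$ of $\eta_t$. Finally let $\ell\to\infty$.
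\end{proof}

\begin{lemma}\label{lem:value}
$\sum_i|\pi_t(i)-N^{-1}\nu_t^{(i)}r_t(X_t^{(i)})|\approx0$.
\end{lemma}

\begin{proof}
Let $\hat X_s$ be the type of the parent of slot $s$ in generation $t$, and define the bounded, $\Old_t$-measurable functions $f_s(y):=m_t(\hat X_s,y)/\hat\eta_t^N(m_t(\cdot,y))$. We first claim that
\begin{equation}\label{eq:backward}
\sum_s\big|P_t(j,s)-N^{-1}f_s(X_{t-1}^{(j)})\big|\approx0.
\end{equation}
We use the ``clones'' argument of \citet{feldman}. Condition on $\Old_t$, so that $\omega(j)$ is uniform. Given $\omega(j)=s$, the type of $j$ has law $M_t(\hat X_s,\cdot)$. It is independent of the types of the other children, whose joint law we call $F_s$.

Fix $s\ne s'$. By (S), the draw from any third slot can be made, with probability $\varepsilon^2$, from the equal mixture of $M_t(\hat X_s,\cdot)$ and $M_t(\hat X_{s'},\cdot)$. Condition on the set of such slots, whose size is $B\sim\mathrm{Bin}(N-2,\varepsilon^2)$. Because the draws are shuffled, $F_s$ and $F_{s'}$ then differ only in how many of $B+1$ draws come from $M_t(\hat X_s,\cdot)$ rather than $M_t(\hat X_{s'},\cdot)$. This number is $\mathrm{Bin}(B,1/2)$ under $F_s$ and $1+\mathrm{Bin}(B,1/2)$ under $F_{s'}$. Hence $\|F_s-F_{s'}\|\lesssim\E[(B+1)^{-1/2}]\lesssim N^{-1/2}$.

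Up to $O(N^{-1/2})$ in total variation, the other types are therefore independent of $(\omega(j),X_{t-1}^{(j)})$. Revealing them changes the conditional law of $\omega(j)$ by $O(N^{-1/2})$ in mean. Before they are revealed, this law is $N^{-1}f_s(X_{t-1}^{(j)})$ by Bayes' formula. Afterwards it is $P_t(j,s)$. This proves \eqref{eq:backward}.

Now put $\tilde\pi_0:=\pi_0$ and $\tilde\pi_t(i):=\nu_t^{(i)}r_t(X_t^{(i)})/\{N\hat\eta_t^N(r_t)\}$. By Lemma~\ref{lem:lln}, $\hat\eta_t^N(r_t)\approx1$ and
\[
\sum_j\tilde\pi_{t-1}(j)f_s(X_{t-1}^{(j)})\approx\eta_{t-1}^N(h_{t-1}f_s)\approx\hat\eta_t^NM_t(h_{t-1}f_s)=r_t(\hat X_s).
\]
The variables $N\tilde\pi_{t-1}(j)$ have bounded second moments. By Cauchy--Schwarz, \eqref{eq:backward} therefore remains true after averaging over $j$ with weights $\tilde\pi_{t-1}(j)$. Viewing $P_t$ as a kernel from children to parents, we conclude that $\|\tilde\pi_{t-1}P_t-\tilde\pi_t\|\approx0$. Since $\pi_t=\pi_{t-1}P_t$, Lemma~\ref{lem:perm}(a) gives
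\[
\|\pi_t-\tilde\pi_t\|\le\sum_{s=1}^t\rho^{t-s}\|\tilde\pi_{s-1}P_s-\tilde\pi_s\|\approx0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andrieu et al.(2018)]{alv}
C.~Andrieu, A.~Lee and M.~Vihola. Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. \emph{Bernoulli} 24, 842--872, 2018.

\bibitem[Arratia et al.(1989)]{agg}
R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann.\ Probab.} 17, 9--25, 1989.

\bibitem[Brown et al.(2021)]{bjjk}
S.~Brown, P.~A. Jenkins, A.~M. Johansen and J.~Koskela. Weak convergence of non-neutral genealogies to Kingman's coalescent. arXiv:2110.05356, 2021.

\bibitem[Del Moral(2004)]{delmoral}
P.~Del Moral. \emph{Feynman--Kac Formulae}. Springer, 2004.

\bibitem[Del Moral and Guionnet(2001)]{dmg}
P.~Del Moral and A.~Guionnet. On the stability of interacting processes with applications to filtering and genetic algorithms. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 37, 155--194, 2001.

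\bibitem[Evans(2000)]{evans}
S.~N. Evans. Kingman's coalescent as a random metric space. In \emph{Stochastic Models}, CMS Conf.\ Proc.\ 26, 105--114, 2000.

\bibitem[Feldman et al.(2021)]{feldman}
V.~Feldman, A.~McMillan and K.~Talwar. Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by shuffling. In \emph{Proc.\ FOCS}, 2021.

\bibitem[Jacob et al.(2015)]{jacob}
P.~E. Jacob, L.~M. Murray and S.~Rubenthaler. Path storage in the particle filter. \emph{Stat.\ Comput.} 25, 487--496, 2015.

\bibitem[Kingman(1982)]{kingman}
J.~F.~C. Kingman. The coalescent. \emph{Stochastic Process.\ Appl.} 13, 235--248, 1982.

\bibitem[Koskela et al.(2024)]{kjjs}
J.~Koskela, P.~A. Jenkins, A.~M. Johansen and D.~Span\`o. Genealogical processes of sequential Monte Carlo methods and other non-neutral population models under rapid mutation. arXiv:2406.16465, 2024.

\bibitem[Li et al.(2025)]{li}
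X.~Li, C.~Wang and Y.~Zheng. From Cannings model to Brownian motion conditioned on local time profile. arXiv:2511.09517, 2025.

\bibitem[Melfi and Viswanath(2018)]{melfi}
A.~Melfi and D.~Viswanath. Single and simultaneous binary mergers in Wright--Fisher genealogies. \emph{Theor.\ Popul.\ Biol.} 121, 60--71, 2018.

\bibitem[M\"ohle(2000)]{mohle}
M.~M\"ohle. Total variation distances and rates of convergence for ancestral coalescent processes in exchangeable population models. \emph{Adv.\ Appl.\ Probab.} 32, 983--993, 2000.

\bibitem[Tough(2021)]{tough}
O.~Tough. Scaling limit of the Fleming--Viot multi-colour process. arXiv:2110.05049, 2021.

\end{thebibliography}
\end{document}
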